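\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\begin{center}
{\bf Energy of a Weak Gravitational Field in Arbitrary Coordinates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the averaged energy-momentum tensor of a weak gravitational field from the full Einstein equations, with an explicit error bound. No gauge condition, no wavelength and no bound on the derivatives of the metric are used. In the first part we smooth the metric by a heat equation in space-time and compute the average of the nonlinear terms of the Riemann tensor. In the second part we show that the resulting energy-momentum tensor is traceless and positive, and apply it to gravitational waves and to the Friedman equations. Earlier work is discussed in the Appendix.
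\end{abstract}

\section{Introduction}

The review \cite{Bilenky}, following Dirac \cite{Dirac}, obtains an energy-momentum tensor for gravitational waves under three restrictions. The equations are linearized, the coordinates are harmonic, and all waves move in one direction. The rigorous theory of Burnett, Green and Wald, and Huneau and Luk \cite{Burnett,GW,HL} allows nonlinear fields. It describes limits of families of metrics whose first derivatives stay bounded. This bound depends on the coordinates: it can be violated by a flat metric arbitrarily close to the Minkowski one.

Here we replace it by a condition on the curvature, and we estimate the error for a single space-time. Let $\bar g$ be a smooth background and let $g=\bar g+h$ be a smooth metric with $|h|\le\ep$. Let $K$ and $M$ be the $L^q$ norms of the Riemann and Ricci tensors of $g$, for any fixed $q>1$. Put
\begin{equation}\label{t}
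t_{bd}=\frac{1}{16\pi G}\,h^{ac}R_{abcd}(g).
\end{equation}
We prove that {\em the Einstein tensors of $\bar g$ and $g$ differ by $8\pi G\,t_{bd}$, that $t_{bd}$ is traceless, and that it satisfies the dominant energy condition. All three statements hold after integration against a smooth test field, with an error at most}
\begin{equation}\label{err}
C\,(\ep+\ep\sqrt K+\ep^2K+\ep M).
\end{equation}
The constant does not depend on $g$. In empty space the error tends to zero whenever $\ep\to0$ and $\ep^2K\to0$. For comparison, short waves of finite energy have $K\sim\ep^{-1}$. The precise statements are in Sections 5--7.\footnote{The signature is $(+,-,-,-)$. Indices $i,j,k,l$ are spatial, and other Latin indices run from 0 to 3. We put $\Ric_{bd}=g^{ac}R_{abcd}$, which is opposite in sign to the Ricci tensor of \cite{Bilenky}. The Einstein tensor is $\mathcal G$, and the field equations are $\mathcal G=8\pi G\,T+\Lambda g$.}

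\section{The Riemann Curvature Tensor of a Weak Field}

Let us first take a flat background, $g=\eta+h$. Indices are raised with $\eta$ unless stated otherwise. The norm $|\cdot|$ is the Euclidean norm of the components, and $\Delta=\delta^{ef}\partial_e\partial_f$ is the Euclidean Laplacian in all four coordinates. We write $A*B$ for a sum of products of components of $A$ and $B$ whose coefficients are smooth functions of $h$.

With $\Gamma_{mab}=\frac12(g_{ma,b}+g_{mb,a}-g_{ab,m})$, the Riemann tensor is exactly $R=Lh+Q$, where
\begin{align}
(Lh)_{abcd}&=\tfrac12(h_{ad,bc}+h_{bc,ad}-h_{ac,bd}-h_{bd,ac})
=\partial_a\Gamma_{cdb}-\partial_b\Gamma_{cda},\label{L}\\
Q_{abcd}&=g^{mn}(\Gamma_{mbc}\Gamma_{nad}-\Gamma_{mbd}\Gamma_{nac}).\label{Q}
\end{align}
Put $S_{bd}=\eta^{ac}R_{abcd}$. The Bianchi identity and its contraction give
\begin{align}
\partial_mR_{abcd}+\partial_aR_{bmcd}+\partial_bR_{macd}&=\partial h*R,\label{B1}\\
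\partial^aR_{abcd}-\partial_cS_{bd}+\partial_dS_{bc}&=\partial h*R.\label{B2}
\end{align}
We need three algebraic operations. For symmetric $A$, $B$ and $h$ let
\begin{align}
(A\wedge B)_{abcd}&=A_{ac}B_{bd}+A_{bd}B_{ac}-A_{ad}B_{bc}-A_{bc}B_{ad},\nonumber\\
(h\circ R)_{abcd}&=h_a^mR_{mbcd}+h_b^mR_{amcd}+h_c^mR_{abmd}+h_d^mR_{abcm},\nonumber\\
h\diamond R&=\tfrac14\big[h\circ R+(\tr h)R-h\wedge S\big].\label{dia}
\end{align}
In (\ref{dia}), $R$ may be any tensor with the Riemann symmetries, and $S$ is then its trace. With $(h\cdot R)_{bd}=h^{ac}R_{abcd}$ we have
\begin{equation}\label{trdia}
\eta^{ac}(h\diamond R)_{abcd}=\tfrac12(h\cdot R)_{bd}+h*S,\qquad
\eta^{bd}(h\cdot R)_{bd}=h^{ac}S_{ac}.
\end{equation}

Let $Q_2(h,p)$ be the symmetric bilinear form for which $Q_2(h,h)$ is (\ref{Q}) with $g^{mn}$ replaced by $\eta^{mn}$. For all symmetric tensor fields $h$ and $p$,
\begin{equation}\label{quad}
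2Q_2(h,p)=h\diamond Lp+p\diamond Lh+\partial(h*\partial p+\partial h*p).
\end{equation}
To prove this, notice that a divergence of the last type allows us to move derivatives from one factor to the other. It is therefore enough to compare symbols, replacing $\partial$ by $-i\xi$ on $h$ and by $i\xi$ on $p$. The symbols are even in $\xi$ and hence symmetric in $h,p$, so we may put $p=h$. Let
$$\Xi_{ab}=\xi_a\xi_b,\qquad Y_{ab}=(\xi_ah_{bm}+\xi_bh_{am})\xi^m,\qquad \xi^2=\xi_a\xi^a .$$
The symbol of $Lh$ is $\frac12\Xi\wedge h$, and its trace is $S^L=\frac12(\xi^2h+(\tr h)\Xi-Y)$. From (\ref{Q}) and (\ref{dia}) we find
\begin{align*}
4Q_2(h,h)&=\Xi\wedge h^2+h\wedge Y-\tfrac12\xi^2\,h\wedge h,\\
h\circ Lh&=\Xi\wedge h^2+\tfrac12h\wedge Y,\\
(\tr h)Lh-h\wedge S^L&=\tfrac12h\wedge Y-\tfrac12\xi^2\,h\wedge h .
\end{align*}
The first line is the sum of the other two, and (\ref{quad}) follows.

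The relation (\ref{quad}) suggests that $Q$ equals $h\diamond R$ on average. It does not prove this, because the omitted terms $h*\partial h*\partial h$ are not small when $\partial h$ is uncontrolled. The next three sections deal with this difficulty.

\section{Smoothing of the Metric. Evolution of the Curvature}

Fix $q$ with $1<q\le2$; a larger exponent is reduced to $q=2$ by the H\"older inequality. Let $B_r$ be the coordinate ball of radius $r$. In Sections 3--6 we assume that $g$ is smooth in $B_3$ and that
\begin{equation}\label{hyp}
|h|\le\ep\le\ep_0,\qquad K=\|R\|_{L^q(B_3)},\qquad M=\|\Ric\|_{L^q(B_3)} .
\end{equation}
The small number $\ep_0$ and the constants $C$ in these sections depend only on $q$.

Multiply $h$ by a cutoff function which equals 1 on $B_2$ and has support in $B_3$, and extend it periodically to a four-dimensional torus. We use the result as the value at $s=0$ for the equation
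\begin{equation}\label{flow}
\partial_sh_{ab}=\Delta h_{ab}-2\delta^{ef}g^{mn}\Gamma_{mae}\Gamma_{nbf}.
\end{equation}
The parameter $s$ is auxiliary and is not the physical time.\footnote{The choice of (\ref{flow}) has a simple origin. If $g_{ab}=\eta_{mn}y^m_{,a}y^n_{,b}$ is flat and the functions $y^m$ obey the ordinary heat equation, then $g$ obeys (\ref{flow}).}

This is a semilinear heat system, so it has a smooth solution for small $s$. Its nonlinear term is bounded by $C|\partial h|^2$. For small $\ep_0$ we therefore have
\begin{equation}\label{sub}
(\partial_s-\Delta)|h|^2\le-|\partial h|^2,\qquad
(\partial_s-\Delta)|\partial h|^2\le-|\partial^2h|^2+C|\partial h|^4 .
\end{equation}
By the maximum principle $|h|\le\ep$ is preserved. For $F=(32\ep^2+|h|^2)|\partial h|^2$ the cross term in $(\partial_s-\Delta)F$ is at most
$$8\ep|\partial h|^2|\partial^2h|\le\tfrac12|\partial h|^4+32\ep^2|\partial^2h|^2 .$$
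Hence $(\partial_s-\Delta)F\le-\frac14|\partial h|^4\le-C^{-1}\ep^{-4}F^2$. It follows that $\partial h$ stays bounded, so the solution exists for all $s$, and that $F\le C\ep^4/s$. The interior $L^p$ and Schauder estimates \cite{LSU}, applied to $h/\ep$ on parabolic cylinders of size $\sqrt s$, then bound the second derivatives. Integrating also the first inequality (\ref{sub}), we obtain for $0<s\le1$
\begin{equation}\label{smooth}
|h|\le\ep,\quad|\partial h|\le\frac{C\ep}{\sqrt s},\quad
|\partial^2h|+|R|\le\frac{C\ep}{s},\quad
\int_0^1\!\!\int|\partial h|^2\le C\ep^2 .
\end{equation}

Let us now find the geometrical meaning of (\ref{flow}). Put
$$W_m=\delta^{ef}\Gamma_{mef},\qquad k_{ab}=W_{a,b}+W_{b,a},\qquad p_{bd}=-2\delta^{ac}R_{abcd}.$$
The Lie derivative of $g$ along the vector $g^{mn}W_n$ is $(\Lie_Wg)_{ab}=k_{ab}-2g^{mn}\Gamma_{mab}W_n$. Contracting (\ref{L}) and (\ref{Q}) with $\delta^{ac}$, we see that (\ref{flow}) is the same as
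\begin{equation}\label{geom}
\partial_sg=\Lie_Wg+p .
\end{equation}
The first term is an infinitesimal change of coordinates, so it changes $R$ by $\Lie_WR$. Thus,
\begin{equation}\label{dR}
\partial_sR=\Lie_WR+Lp+Q'[p],
\end{equation}
where $Q'[p]$ is the variation of $Q$ in the direction $p$. We have
\begin{align}
Q'[p]&=2Q_2(h,p)+h*\partial h*\partial R+\partial h*\partial h*R,\label{Qp}\\
\Lie_WR&=\partial(\partial h*R)+\partial h*\partial R .\label{LW}
\end{align}
Further,
$$(Lp)_{abcd}=\delta^{ef}\big[\partial_c(\partial_aR_{ebfd}-\partial_bR_{eafd})-\partial_d(\partial_aR_{ebfc}-\partial_bR_{eafc})\big].$$
Applying (\ref{B1}) to the first pair of indices and then to the second, we get $Lp=\Delta R+\partial(\partial h*R)$. Finally,
\begin{equation}\label{heatR}
(\partial_s-\Delta)R=\partial(\partial h*R)+\partial h*\partial R+\partial h*\partial h*R .
\end{equation}
Every term on the right contains the curvature. For this reason arbitrarily rapid oscillations of the coordinates will do no harm.

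\section{Integral Estimates for the Curvature}

Let $w=|\partial h|/\ep$. We will prove the following statement. {\em There is $\theta>0$, depending only on $q$, with this property. Let a smooth vector-valued function $U$ satisfy, for $0\le s\le1$,}
\begin{equation}\label{U}
(\partial_s-\Delta)U=\partial_m(A^mU)+B^m\partial_mU+VU,
\end{equation}
{\em where $|A|+|B|\le\theta w$ and $|V|\le\theta^2w^2$. If $\|U(0)\|_{L^q(B_2)}\le N$ and $|U|\le N/s$, then}
\begin{equation}\label{lemma}
\sup_{s\le1}\int_{B_1}|U|+\int_0^1\!\!\int_{B_1}\big(w|\partial U|+w^2|U|\big)\le CN .
\end{equation}

By linearity we can take $N=1$. Put
$$Z=(1+|U|^2)^{1/2},\quad f=Z^q,\quad D=Z^{q-2}|\partial U|^2,\quad \chi=1+\theta|h|^2/\ep^2 .$$
The Hessian of $f$ with respect to $U$ lies between $(q-1)Z^{q-2}$ and $2Z^{q-2}$, and $Z^{q-1}|\partial U|=(fD)^{1/2}$. For $\theta\le1$ we have $1\le\chi\le2$ and $|\partial\chi|\le2\theta w$. By (\ref{sub}), $(\partial_s-\Delta)\chi\le-\theta w^2$.

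Let $\zeta$ be a cutoff function which equals 1 on $B_1$ and has support in $B_2$. Put $\phi=\zeta^8$ and $I(s)=\int\phi\chi f$. We differentiate $I$ and integrate by parts in the term with $A$. This gives
\begin{align*}
I'\le{}&\int\phi\big[-\theta w^2f-(q-1)D+C\theta w(fD)^{1/2}+C\theta^2w^2f\big]\\
&+C\int\big(|\Delta\phi|+\theta w|\partial\phi|\big)f .
\end{align*}
Use the inequalities
$$C\theta w(fD)^{1/2}\le\tfrac{q-1}2D+C'\theta^2w^2f,\qquad
\theta w|\partial\phi|\le\theta^2w^2\phi+C\zeta^6 .$$
For small $\theta$ the terms of order $\theta^2$ are absorbed by the term $-\theta w^2f$. Since $Z\le2/s$ and $q\le2$, we have $f^{1/4}\le Cs^{-1/2}$. Hence
$$I'+\tfrac12\int\phi\big[\theta w^2f+(q-1)D\big]\le C\int(\phi f)^{3/4}f^{1/4}\le Cs^{-1/2}I^{3/4}.$$
Now $I(0)\le C$ and $s^{-1/2}$ is integrable. Thus $I\le C$ and $\int_0^1\int_{B_1}(w^2f+D)\le C$. Because $|U|\le f$ and $|\partial U|\le(fD)^{1/2}$, this proves (\ref{lemma}).

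By (\ref{heatR}) and (\ref{smooth}) we can apply the statement to $U=R$, with $N=CK'$ and $K'=K+\ep$. We obtain
\begin{equation}\label{estR}
\begin{gathered}
\sup_{s\le1}\int_{B_1}|R|\le CK',\\
\int_0^1\!\!\int_{B_1}\big(\ep|\partial h||\partial R|+|\partial h|^2|R|\big)\le C\ep^2K' .
\end{gathered}
\end{equation}

Let us apply it also to the pair $U=(R,\,S/\kappa\ep)$. The equation for $S$ is the trace of (\ref{heatR}). The conditions on $A$, $B$ and $V$ hold if the constant $\kappa$ is large and $\ep_0$ is small. Further, $|U|\le C/s$ and $\|S(0)\|_{L^q(B_2)}\le M+C\ep K$. So we can take $N=C(K+M/\ep+1)$, and we find
\begin{equation}\label{estS}
\int_0^1\!\!\int_{B_1}|\partial h||\partial S|\le C(\ep M+\ep^2K+\ep^2).
\end{equation}

\section{The Average of the Nonlinear Terms}

Let $\Phi(x)$ be a test tensor with support in $B_1$ and $\|\Phi\|_{C^2}\le1$. A product with $\Phi$ will mean full contraction. Put
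\begin{equation}\label{E}
\mathcal E=\ep^2K+\ep^{3/2}K^{1/2}+\ep^2 .
\end{equation}
We write $X\simeq0$ if $|\int_0^1\int X\Phi\,dx\,ds|\le C\mathcal E$. The following terms have this property.
\begin{itemize}
\item $\partial\partial(\partial h*\partial h)$, by the last inequality (\ref{smooth}).
\item $\partial h*\partial h*R$ and $h*\partial h*\partial R$, by (\ref{estR}).
\item $\partial(\partial h*R)$ and $\partial\partial(h*R)$. Here we move the outer derivatives to $\Phi$ and use (\ref{smooth}), (\ref{estR}) and
$$\int_0^1\frac{\ep}{\sqrt s}\min\Big(K',\frac\ep s\Big)ds\le4\ep^{3/2}K'^{1/2}.$$
\item $\partial(h*\partial R)$ and $h*\partial(\partial h*R)$, which the Leibniz rule reduces to the previous terms.
\end{itemize}

We now compare the evolution of $Q$ and of $h\diamond R$. Since $Lk=0$, we have $L(\Lie_Wg)=\partial\partial(\partial h*\partial h)$. From $Q=R-Lh$ and (\ref{geom})--(\ref{Qp}) we get $\partial_sQ\simeq\Lie_WR+2Q_2(h,p)$. Use (\ref{quad}), and notice that $p\diamond Lh=p\diamond R-p\diamond Q\simeq p\diamond R$. Then
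\begin{equation}\label{dQ}
\partial_sQ\simeq\Lie_WR+h\diamond Lp+p\diamond R .
\end{equation}
On the other hand, (\ref{geom})--(\ref{LW}) give
\begin{equation}\label{dhR}
\partial_s(h\diamond R)\simeq k\diamond R+p\diamond R+h\diamond Lp .
\end{equation}

It remains to show that $\Lie_WR\simeq k\diamond R$. In $\Lie_WR$ we may raise the index of $W$ with $\eta$. In products of $W$ and $R$ we may move a derivative from one factor to the other and drop the right-hand sides of (\ref{B1}) and (\ref{B2}). All these steps produce only terms from the list above.

Let $J=W^m\partial_mR$. By (\ref{B1}),
$$\partial_aW^mR_{mbcd}+\partial_bW^mR_{amcd}\simeq-W^m(\partial_aR_{mbcd}+\partial_bR_{amcd})\simeq-J_{abcd}.$$
The same holds for the second pair of indices. Hence $\Lie_WR\simeq J-2J=-J$. By (\ref{B2}),
$$\partial^mW_a\,R_{mbcd}\simeq\partial_cW_a\,S_{bd}-\partial_dW_a\,S_{bc},$$
and the sum of the four terms of this kind is $k\wedge S$. Therefore $k\circ R\simeq-2J+k\wedge S$. Also $(\tr k)R\simeq-2J$. Substituting in (\ref{dia}), we find $k\diamond R\simeq-J$, as required.

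We have shown that $\partial_s(Q-h\diamond R)\simeq0$. At $s=1$ both $Q$ and $h\diamond R$ are bounded by $C\ep^2$. Integration over $s$ gives our first result.\footnote{The dimension and the signature have played no role so far, so (\ref{A}) holds for all of them.} {\em Every metric satisfying (\ref{hyp}) obeys}
\begin{equation}\label{A}
\Big|\int(Q-h\diamond R)\,\Phi\,dx\Big|\le C\big(\ep^2K+\ep^{3/2}K^{1/2}+\ep^2\big).
\end{equation}
Notice that $Q$ is quadratic in $\partial h$, while the right-hand side contains no norm of $\partial h$.

The term $\ep^2K$ cannot be improved. Let the only nonzero component of $h$ be $h_{11}=-\ep f(x^0/\lambda)$, with $f=\frac12(1+\sin)$. Then
$$Q_{0101}=-\frac{\ep^2f'^2}{4\lambda^2(1+\ep f)},\qquad
R_{0101}=\frac{\ep f''}{2\lambda^2}+Q_{0101},$$
and $(h\diamond R)_{0101}=\frac12\ep fR_{0101}$. The mean value of $(Q-h\diamond R)_{0101}$ over a period is
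$$\lambda^{-2}\big(\tfrac38\ep^3\langle ff'^2\rangle+O(\ep^4)\big).$$
Since $K\sim\ep/\lambda^2$, the left-hand side of (\ref{A}) is of order $\ep^2K$ for $\lambda\to0$.

\section{Energy-Momentum Tensor. Gravitational Waves}

We show now that the tensor $t=h\cdot R/16\pi G$ is positive on average. Write $X\approx0$ if $|\int_0^1\int X\Phi|\le C(\mathcal E+\ep M)$. By (\ref{estS}), $\partial h*\partial S\approx0$. Writing $R=Lh+Q$ and moving one derivative, we also get $R*S\approx0$.

From (\ref{heatR}) and (\ref{flow}),
$$h\cdot\partial_sR\simeq h\cdot\Delta R\simeq\Delta h\cdot R\simeq\partial_sh\cdot R .$$
Hence $\partial_s(h\cdot R)\simeq2k\cdot R+2p\cdot R$. By (\ref{B2}), $k\cdot R\simeq W*\partial S\approx0$. Since $\delta^{ef}=2\delta^e_0\delta^f_0-\eta^{ef}$, we have $p_{ac}=-4R_{0a0c}+2S_{ac}$. Thus,
\begin{equation}\label{dtau}
\partial_s(h\cdot R)\approx-8P,\qquad P_{bd}=R_0{}^a{}_0{}^c\,R_{abcd}.
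\end{equation}

Let us compare $P$ with the tensor
\begin{equation}\label{Bel}
\mathcal B_{bd}=\sum_{k=1}^3\Big(-R_{ba0k}R_d{}^a{}_{0k}+\tfrac14\eta_{bd}R_{ac0k}R^{ac}{}_{0k}\Big).
\end{equation}
It is the sum of the Maxwell energy-momentum tensors of the three two-forms $R_{ab0k}$. It is therefore traceless, and $\mathcal B_{bd}X^bY^d\ge0$ for all vectors $X,Y$ in the closed future cone of $\eta$.

Because $R*S\approx0$, we may replace $R$ in $P$ and $\mathcal B$ by its traceless part $C_{abcd}$. Introduce the symmetric traceless matrices $E_{ij}=C_{0i0j}$ and $H_{ij}=\frac12\epsilon_{ikl}C_{kl0j}$. Then
$$C_{kilj}=\delta_{kl}E_{ij}+\delta_{ij}E_{kl}-\delta_{kj}E_{il}-\delta_{il}E_{kj}.$$
After this replacement $P_{0i}=\mathcal B_{0i}=\sum_{j,k}E_{jk}C_{ij0k}$, and
\begin{align*}
P_{00}&=|E|^2,&\mathcal B_{00}&=\tfrac12(|E|^2+|H|^2),\\
P_{ij}&=|E|^2\delta_{ij}-2(E^2)_{ij},&\mathcal B_{ij}&=\mathcal B_{00}\delta_{ij}-(E^2+H^2)_{ij}.
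\end{align*}
So $P-\mathcal B$ is a linear function of the matrix $E^2-H^2$. For this matrix (\ref{L}) and (\ref{B2}) give
\begin{align*}
2(H^2-E^2)_{ij}&=C_{ab0i}C^{ab}{}_{0j}\approx2\,\partial_a\Gamma_{0ib}\,R^{ab}{}_{0j}\\
&\simeq-2\,\Gamma_{0ib}\,\partial_aR^{ab}{}_{0j}\approx0 .
\end{align*}
Hence $P\approx\mathcal B$, and we can integrate (\ref{dtau}) over $s$. This gives our second result. {\em Every metric satisfying (\ref{hyp}) obeys}
\begin{equation}\label{Bres}
\Big|\int(t-\mathcal T)\,\Phi\,dx\Big|\le C(\mathcal E+\ep M),\qquad
\mathcal T_{bd}=\frac1{2\pi G}\int_0^1\mathcal B_{bd}\,ds .
\end{equation}
{\em The tensor $\mathcal T$ is traceless and satisfies the dominant energy condition of $\eta$ at every point.}

The usual pseudotensor \cite{Weinberg} is $t^{\rm ps}=(\mathcal G^{(1)}-\mathcal G)/8\pi G$, where $\mathcal G^{(1)}$ is the part of the Einstein tensor linear in $h$. We have $\Ric=S-h\cdot R+h*h*R$, so
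$$\Ric^{(1)}_{bd}-\Ric_{bd}=(h\cdot R)_{bd}-\eta^{ac}Q_{abcd}+h*h*R .$$
By (\ref{A}) and (\ref{trdia}), the average of the right-hand side is that of $\frac12h\cdot R$, and the average of its trace is zero, with errors $C(\mathcal E+\ep M)$. Thus {\em (\ref{Bres}) holds also with $t^{\rm ps}$ in place of $t$.}

Let us recover the case treated in \cite{Bilenky,Dirac}. Suppose that $h$ is a periodic function of $l_ax^a$, with $l_al^a=0$. Let $u_{ab}$ be its derivative, and impose the harmonic condition $u_{ab}l^b=\frac12ul_a$, where $u=u^a_a$. We replace $R$ by $Lh$ in (\ref{t}) and integrate by parts over a period. The result is
$$16\pi G\,\langle t_{bd}\rangle=\tfrac12\big\langle u_{ac}u^{ac}-\tfrac12u^2\big\rangle\,l_bl_d ,$$
which is the average of Dirac's expression.

\section{Einstein Equations on a Curved Background}

Let $\bar g$ be a smooth Lorentz metric near the closure of a relatively compact domain $\Omega$. Let $g=\bar g+h$ be smooth, with $|h|\le\ep$ on $\Omega$. Norms refer to a fixed Riemannian metric, and $K$, $M$ are now taken over $\Omega$. Index raising, the operation $\diamond$ and the volume element refer to $\bar g$. We fix a smooth test tensor $\Phi$ with compact support in $\Omega$. The constants and the required smallness of $\ep$ may depend on these fixed data and on $q$, but not on $g$. Put
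$$\sigma=\ep+\ep K^{1/2}+\ep^2K,\qquad \ell=\sqrt\ep .$$

Choose a partition of unity $\psi_\nu\ge0$ on the support of $\Phi$, with $|\partial^j\psi_\nu|\le C\ell^{-j}$. We take each $\psi_\nu$ supported in the ball $|y|<\ell$ of a normal coordinate system $y$ of $\bar g$, and we arrange that the balls $|y|<3\ell$ have bounded overlap. In such a ball $\bar g=\eta+\bar h$, with $|\partial^j\bar h|\le C\ell^{2-j}$ for $j\le2$. Hence $|g-\eta|\le C\ep$.

Let $K_\nu^q$ and $M_\nu^q$ be the mean values of $|R|^q$ and $|\Ric|^q$ over the ball $|y|<3\ell$, where $R=R(g)$. Let $\sigma_\nu$ be $\sigma$ with $K_\nu$ in place of $K$. By the H\"older inequality,
\begin{equation}\label{sum}
\sum_\nu\ell^4\sigma_\nu\le C\sigma,\qquad\sum_\nu\ell^4M_\nu\le CM .
\end{equation}
Rescaling to the unit ball multiplies the curvature by $\ell^2$. So for test tensors $\Psi$ supported in $|y|<\ell$, with $|\partial^j\Psi|\le C\ell^{-j}$, the errors in (\ref{A}) and (\ref{Bres}) become $C\ell^4\sigma_\nu$ and $C\ell^4(\sigma_\nu+\ep M_\nu)$. From $R=L(g-\eta)+Q$ and (\ref{A}) we also get
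\begin{equation}\label{weakR}
\Big|\int R\,\Psi\Big|\le C\ell^4(1+\ep K_\nu).
\end{equation}

Let $\diamond_\eta$ denote (\ref{dia}) formed with $\eta$. In the coordinates $y$ we have the identity
\begin{align*}
R(g)-R(\bar g)-h\diamond R={}&\big[Q(g)-(g-\eta)\diamond_\eta R\big]+\bar h\diamond_\eta R\\
&+\big[h\diamond_\eta R-h\diamond R\big]-Q(\bar g)+Lh .
\end{align*}
Integrate it against $\psi_\nu\Phi$. Each of the first four terms contributes at most $C\ell^4\sigma_\nu$. For the first this is (\ref{A}). For the second it is (\ref{weakR}) with $\Psi$ of the form $\ep^{-1}\bar h\,\psi_\nu\Phi$. The third is bounded by $C\ep^2|R|$, and the fourth by $C\ep$.

In the last term we replace $L$ by the operator $\bar L$, which is given by the first expression (\ref{L}) with covariant derivatives of $\bar g$. The difference consists of terms $O(\ell)\,\partial h$ and $O(1)\,h$. After integration by parts they contribute at most $C\ell^4\ep$. The sum over $\nu$ of the terms with $\bar L$ is $\int\Phi\,\bar Lh=O(\ep)$. Using (\ref{sum}), we obtain
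\begin{equation}\label{curvedR}
\Big|\int\big[R(g)-R(\bar g)-h\diamond R(g)\big]\Phi\Big|\le C\sigma .
\end{equation}

Let us contract (\ref{curvedR}) with $\bar g^{ac}$. We use (\ref{trdia}) and
$$\bar g^{ac}R_{abcd}=\Ric_{bd}(g)+(h\cdot R)_{bd}+O(\ep^2|R|).$$
It follows that $\Ric(\bar g)-\Ric(g)$ equals $\frac12h\cdot R$ on average, and that the trace of $h\cdot R$ is $O(\ep|\Ric|+\ep^2|R|)$.

Finally, let $X,Y$ be fixed smooth future-directed timelike vector fields of $\bar g$, and let $\varphi\ge0$ be a fixed test function. For small $\ep$ the vectors $X,Y$ lie in the future cone of $\eta$ in each of our balls. Apply (\ref{Bres}) there to $\psi_\nu\varphi X^bY^d$. The term with $\mathcal T$ is nonnegative. The passage from $(g-\eta)\cdot R$, formed with $\eta$, to $h\cdot R$, formed with $\bar g$, is estimated as the second and third terms above.

Summing over $\nu$, we reach the main result. {\em For the tensor (\ref{t}),}
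\begin{align}
\Big|\int\big[\mathcal G(\bar g)-\mathcal G(g)-8\pi G\,t\big]\Phi\Big|&\le C(\sigma+\ep M),\label{M1}\\
\int\big|\bar g^{bd}t_{bd}\big|&\le C(\ep^2K+\ep M),\label{M2}\\
\int\varphi\,t_{bd}X^bY^d&\ge-C(\sigma+\ep M).\label{M3}
\end{align}

Consider now a sequence of solutions $g_n$ of the Einstein equations with a fixed $\Lambda$, whose matter tensors converge to $\bar T$ as distributions. {\em If}
\begin{equation}\label{cond}
\ep_n\to0,\qquad\ep_n^2K_n\to0,\qquad\ep_nM_n\to0,
\end{equation}
{\em then the tensors (\ref{t}) converge as distributions to a traceless tensor $\bar t$ which satisfies the dominant energy condition, and}
\begin{equation}\label{eff}
\mathcal G(\bar g)=8\pi G(\bar T+\bar t\,)+\Lambda\bar g .
\end{equation}
In empty space the last condition (\ref{cond}) holds automatically.

Let us give an example in which the first derivatives of the metric are unbounded. The plane wave
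$$2\,du\,dv-A(u)^2\big(e^{2\beta(u)}dx^2+e^{-2\beta(u)}dy^2\big),\qquad|u|<1,$$
is a vacuum solution if $A''+\beta'^2A=0$. Take a train of short pulses,
$$\beta=\sqrt{\mu\lambda}\,\sum_nb\Big(\frac{u-n\lambda}{\mu}\Big),\qquad\mu=\lambda^{3/2},$$
where $b$ is smooth, has compact support, and $\int b'^2=1$. The primitive of $\beta'^2-1$ is $O(\lambda)$. With $A(0)=1$ and $A'(0)=0$, the Gronwall inequality gives $A=\cos u+O(\lambda)$.

On a bounded domain we thus have $\ep=O(\lambda)$ and, for $q=2$, $K=O(1/\mu)$. Hence $\ep^2K=O(\lambda^{1/2})$ and (\ref{cond}) holds, although $\sup|\partial g|\sim\lambda^{-1/4}$. The limit has $\Ric_{uu}=2$, so $\bar t\ne0$. The conditions (\ref{cond}) still hold after a further change of coordinates $x\to x+\lambda\gamma\sin(x/\gamma)$. For sufficiently small $\gamma$ this makes $\partial g$ as large as we wish in $L^1$.

\section{Friedman Equations}

Let $\bar g$ be a Friedman-Robertson-Walker metric with scale factor $a$. Let the averaged matter $\bar T$ be a homogeneous comoving fluid with density $\rho$ and pressure $p$, and assume (\ref{cond}). By (\ref{eff}), $\bar t$ is also such a fluid. By (\ref{M2}) and (\ref{M3}), its density $\rho_g$ is nonnegative and its pressure is $\rho_g/3$. The Friedman equations take the form
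\begin{align}
\frac{\dot a^2}{a^2}&=\frac{8\pi G}3(\rho+\rho_g)+\frac\Lambda3-\frac k{a^2},\\
\frac{\ddot a}a&=-\frac{4\pi G}3(\rho+3p+2\rho_g)+\frac\Lambda3 .
\end{align}
Thus, under (\ref{cond}) the inhomogeneities act as radiation and cannot accelerate the expansion, however large the gradients of the metric are.

The condition $\ep M\to0$ cannot be weakened to boundedness of $\ep M$. Take $\Lambda=k=0$ and $a=1+\lambda\sin(x^0/\lambda)$. The limit $\lambda\to0$ is flat, $\ep^2K\to0$, and $\ep M$ is bounded. But $8\pi G\,T_{00}=3\dot a^2/a^2$ converges weakly to $3/2$, so (\ref{eff}) would require $\bar t_{00}<0$.

\appendix
\section{Brief History of the Problem}

The averaged energy-momentum tensor of short waves was obtained by Isaacson \cite{Isaacson} from an expansion in the wavelength. Burnett \cite{Burnett} formulated the average as a weak limit of vacuum metrics with bounded first derivatives. Green and Wald \cite{GW} included matter satisfying the weak energy condition. They proved that the effective tensor is traceless and has positive energy density, and drew the cosmological conclusion of Section 8. They assume $|h|\le C\lambda$, $|\partial h|\le C$, and weak convergence of the products $\partial h\,\partial h$. In \cite{Burnett,GW} the effective tensor is expressed through the weak limit of $h$ times the linearized curvature, so the form of (\ref{t}) is due to these authors.

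Huneau and Luk \cite{HL} proved Burnett's conjecture that the limit solves the Einstein equations with massless Vlasov matter. They use generalized harmonic coordinates and assume $|h|\le\lambda$, $|\partial g|\le C$ and $|\partial^2g|\le C/\lambda$. These bounds give $\ep^2K=O(\lambda)$ and so imply (\ref{cond}). Results with symmetry or angular regularity are surveyed in \cite{HLsurvey}. Mondino, Ryborz and S\"amann \cite{MRS} have recently studied the stability of lower bounds for the timelike Ricci curvature under uniform convergence. A one-sided bound of that kind does not determine the effective tensor or its trace.

What is new here, to our knowledge, is the estimates (\ref{A}), (\ref{Bres}) and (\ref{M1})--(\ref{M3}). They hold for one space-time and involve no norm of $\partial h$. They also give the formula for $\bar t$ and its tracelessness in the whole range (\ref{cond}). We do not derive the Vlasov equation of \cite{HL}. Since \cite{GW} needs no curvature bound, its hypotheses and ours do not contain each other. We do not know whether $q=1$ can be allowed, or whether $\ep^2K\to0$ is the weakest curvature condition that forces $\bar t$ to be traceless.

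The method has several sources. The smoothing of continuous Riemannian metrics by the Ricci--DeTurck flow, with maximum principle estimates like those of Section 3, is due to Simon \cite{Simon}; see also \cite{KL}. Weights like our $\chi$ are familiar from that subject. Bamler \cite{Bamler} used the Ricci flow to pass scalar curvature bounds to uniform limits. Equation (\ref{geom}) is the Ricci--DeTurck equation with the traces taken in an auxiliary Euclidean metric, which keeps it parabolic in Lorentz signature. In empty space (\ref{Bel}) is, up to normalization and to leading order in $h$, the Bel--Robinson tensor contracted twice with the time direction. The positivity of that tensor is classical \cite{Senovilla}.

\end{document}
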